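\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Sel}{\mathrm{Sel}}

\begin{document}

\title{Approximating shortest reconfiguration paths in the solution space of Boolean formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Mouawad, Nishimura, Pathak and Raman proved that finding a shortest sequence of single-variable flips between two satisfying assignments of a Boolean formula is in P, NP-complete, or PSPACE-complete, depending on the relations from which the formula is built. We strengthen this to a trichotomy for approximation. Assuming the Exponential Time Hypothesis, the best ratio achievable in polynomial time on formulas with $n$ variables is, in the three respective cases,
\[
1,\qquad n/2^{(\log\log n)^{\Theta(1)}},\qquad 2^{\Theta(n)} .
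\]
In the middle case a simple algorithm has ratio $O(n/\log n)$, and we rule out the ratio $n/2^{c(\log\log n)^3}$ for an absolute constant $c$, even when the two assignments differ in only two variables. The lower bounds hold for formulas with no constants and $O(n)$ clauses. The main reduction does not use the PCP theorem. It rests on a monotone circuit that searches an exponentially long list of candidates and has a very short certificate whenever the search succeeds.
\end{abstract}

\section{Introduction}
The satisfying assignments of a Boolean formula form a graph, the \emph{reconfiguration graph}, in which two assignments are adjacent if they differ in one variable. Crossing an edge is called a \emph{flip}. Gopalan et al.~\cite{GKMP09} determined for which kinds of formulas one can efficiently decide whether two given assignments are connected. Mouawad et al.~\cite{MNPR17} did the same for computing the distance between them.

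When the distance is hard to compute, one would like to know how well it can be approximated. We answer this question for every finite set of Boolean relations, up to a factor $2^{O((\log\log n)^3)}$ in the NP-complete cases and up to the constant in the exponent in the PSPACE-complete cases. In the NP-complete cases a path of length at most $2n$ is easy to find. We show that little more is possible: even if there is a path of length $2^{O((\log\log n)^3)}$, it is hard to find one of length $n/2^{O((\log\log n)^3)}$.

\section{Background and motivation}
\subsubsection{Reconfiguration of Boolean formulas}
In Schaefer's framework~\cite{Schaefer}, a class of formulas is specified by a finite set of relations. Gopalan et al.~\cite{GKMP09}, with corrections by Schwerdtfeger~\cite{Sch13}, showed that st-connectivity is in P for \emph{tight} sets and PSPACE-complete for all others. Schwerdtfeger~\cite{Sch14} extended this to formulas without constants. Mouawad et al.~\cite{MNPR17} identified the \emph{navigable} sets, for which shortest paths can be found in polynomial time, and proved NP-completeness for the remaining tight sets by a reduction from \textsc{Vertex Cover}. Bonsma et al.~\cite{BMNR14} studied the length of the path as a parameter. Work on approximate reconfiguration of formulas, such as that of Hirahara and Ohsaka~\cite{HO25}, has concerned a different objective, the fraction of clauses that stay satisfied along the way.

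\subsubsection{Monotone circuits}
The problem closest to ours asks for a satisfying assignment of minimum weight for a monotone circuit~\cite{ABMP01,GM97}. For circuits of size $N$, Dinur and Safra~\cite{DS04} proved it NP-hard to approximate within $2^{\log^{1-o(1)}N}$. Charikar et al.~\cite{CNW16} obtained the factor $N^{1/3-\varepsilon}$ from a variant of the Dense-vs-Random conjecture. Chlamt\'a\v{c} et al.~\cite{CMV23} gave algorithms for bounded depth and sketched integrality gaps approaching $N^{1-\varepsilon}$ as the depth grows. Parameterized approximation is studied in~\cite{GLRZ26,Marx13}. Our reduction passes through monotone circuits and yields the factor $N/2^{O((\log\log N)^3)}$ for this problem too, under the Exponential Time Hypothesis (ETH)~\cite{IP01}.

\subsubsection{Hardness near the trivial ratio}
When the trivial ratio is $n$ and algorithms save only powers of $\log n$, the question is how large the savings can be. For \textsc{Clique}, Khot and Ponnuswami~\cite{KP06} rule out savings of $2^{(\log n)^{3/4+\gamma}}$ unless NP has randomized quasi-polynomial algorithms. For reconfiguration paths we rule out savings of $2^{(\log n)^{\gamma}}$, for every $\gamma>0$, under the deterministic version of this assumption, and much smaller savings under ETH.

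\subsubsection{Sources of the techniques}
Encoding a witness by its neighbourhood in a disperser is an idea of Umans~\cite{Umans99}, who used it for a variant of the circuit problem in which only the function, and not the circuit, has to be monotone. Marx~\cite{Marx13} used hashing to isolate items so that a monotone circuit can process them. Substituting a circuit into its own inputs to amplify a gap appears in~\cite{ABMP01}. We combine these with elimination by unique neighbours, as in the decoding of expander codes~\cite{SS96}, a halving recursion in the style of Savitch~\cite{Savitch70}, and geometrically decreasing block lengths, as in block-source extraction~\cite{NZ96}. Our algorithm uses a standard partitioning argument (see~\cite{Hal00}).

\section{Approximating shortest reconfiguration paths}
\subsection{Preliminaries}
Logarithms are to base 2 and $[k]=\{1,\ldots,k\}$. Let $\mc S$ be a finite set of Boolean relations. A \emph{CNF($\mc S$) formula} is a conjunction of \emph{clauses}, each of which applies a relation of $\mc S$ to a tuple of variables and constants. Variables may be repeated. The relation that a single clause built from $R$ defines on its variables is a \emph{restriction} of $R$. If such a clause has variables $x,y,\ldots$, we write it as $R[x,y,\ldots;0,1]$. Then $R[x,y,\ldots;p,q]$ denotes the same clause with $p$ in place of the constant 0 and $q$ in place of the constant 1.

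The following definitions are those of~\cite{MNPR17}.

\begin{definition}
A relation is \emph{OR-free}, \emph{NAND-free}, \emph{Horn-free}, or \emph{dual-Horn-free} if none of its restrictions is, respectively,
\[
x\vee y,\qquad \bar x\vee\bar y,\qquad x\vee\bar y\vee\bar z,\qquad \bar x\vee y\vee z .
\]
It is \emph{componentwise bijunctive} if every connected component of the reconfiguration graph of every restriction is the solution set of a 2CNF formula.
\end{definition}

\begin{definition}
A set $\mc S$ is \emph{tight} if its relations are all componentwise bijunctive, or all OR-free, or all NAND-free. It is \emph{navigable} if its relations are all componentwise bijunctive, or all OR-free and Horn-free, or all NAND-free and dual-Horn-free.
\end{definition}

Exchanging 0 and 1 in all relations preserves distances. It exchanges OR-free with NAND-free, and Horn-free with dual-Horn-free. We therefore never treat the OR-free case separately.

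We write $d(s,t)$ for the distance between satisfying assignments $s$ and $t$. A \emph{$\rho(n)$-approximation} is given a formula on $n$ variables and two assignments $s,t$ that are promised to be connected. It outputs a number between $d(s,t)$ and $\rho(n)\,d(s,t)$. The promise ensures that our lower bounds do not come from the hardness of deciding connectivity. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mc S$ be a finite set of relations, and consider CNF($\mc S$) formulas on $n$ variables.
\begin{enumerate}
\item If $\mc S$ is navigable, then $d(s,t)$ can be computed in polynomial time.
\item If $\mc S$ is tight but not navigable, then there is a polynomial-time $O(n/\log n)$-approximation. However:
\begin{enumerate}
\item for an absolute constant $c$, there is no polynomial-time $n/2^{c(\log\log n)^3}$-approximation, unless 3SAT on $\nu$ variables can be solved in time $2^{O(\sqrt{\nu})}$;
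\item for every $\gamma>0$, there is no polynomial-time $n/2^{(\log n)^{\gamma}}$-approximation, unless every problem in NP can be solved in quasi-polynomial time.
\end{enumerate}
\item If $\mc S$ is not tight, then there is a polynomial-time $2^n$-approximation, and for some $\delta>0$ depending on $\mc S$, a $2^{\delta n}$-approximation is PSPACE-hard.
\end{enumerate}
The lower bounds hold for formulas with no constants and $O(n)$ clauses. Those in part 2 hold even when $s$ and $t$ differ in exactly two variables.
\end{theorem}

ETH implies that 3SAT cannot be solved in time $2^{o(\nu)}$, so it excludes the exception in 2(a). Part 1 is due to Mouawad et al.~\cite{MNPR17}. The next two subsections give the upper bounds and the lower bound of part 3, which are short. Most of the work goes into the lower bounds of part 2.

\subsection{The algorithm for tight formulas}
A flip is \emph{positive} if it changes 0 to 1 and \emph{negative} otherwise. A path is \emph{canonical} if no negative flip precedes a positive one.

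\begin{lemma}[\cite{GKMP09,MNPR17}]\label{lem:canonical}
Suppose all relations in $\mc S$ are NAND-free. Any path between two satisfying assignments of a CNF($\mc S$) formula can be replaced by a canonical path that is no longer and flips no additional variables.
\end{lemma}
\begin{proof}
Consider a negative flip of $x$ followed immediately by a positive flip of $y$. If $x=y$, delete both. Otherwise the path visits the values $10$, $00$, $01$ on $(x,y)$. A clause that failed at $11$ would have NAND as a restriction, so the two flips can be exchanged. Repeating these steps gives a canonical path.\qed
\end{proof}

\begin{theorem}\label{thm:alg}
Let $\mc S$ be tight and $1\le B\le n$. If $s$ and $t$ are connected, a path between them of length at most $2\lceil n/B\rceil\, d(s,t)$ can be found in time $2^B$ times a polynomial.
\end{theorem}
\begin{proof}
The componentwise bijunctive case is navigable, so assume that all relations are NAND-free. Given a set $X$ of variables, start at $s$ and make positive flips in $X$ for as long as possible, ending at $s^X$. Define $t^X$ in the same way. If $s^X=t^X$, we have found a path of length at most $2|X|$.

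This happens whenever some path from $s$ to $t$ flips only variables of $X$. Indeed, Lemma~\ref{lem:canonical} then gives a canonical path from $s^X$ to $t^X$ with flips in $X$. It can neither begin with a positive flip nor end with a negative one, so it is empty.

Partition the variables into $B$ blocks of size at most $\lceil n/B\rceil$, try every union of blocks as $X$, and return the shortest path found. A shortest path touches at most $d(s,t)$ blocks, which gives the bound.\qed
\end{proof}

Taking $B=\lceil\log n\rceil$ gives the upper bound in part 2 of Theorem~\ref{thm:main}. For the upper bound in part 3, output 0 if $s=t$ and $2^n$ otherwise.

\subsection{The hard case of non-tight formulas}
We use two results of Gopalan et al.~\cite{GKMP09}, in the form corrected by Schwerdtfeger~\cite{Sch13}. The first is that st-connectivity is PSPACE-complete for 3CNF formulas. The second is the expressibility theorem: if $\mc S$ is not tight, then for every nonempty relation $R$ there is a CNF($\mc S$) formula $\phi_R(x,y)$ such that
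\begin{itemize}
\item $a\in R$ if and only if $\phi_R(a,y)$ has a solution $y$;
\item for each $a\in R$ these solutions form a connected graph; and
\item any two adjacent elements of $R$ have a common solution.
\end{itemize}
We add to these a counter of linear size, a variant of the doubling construction in~\cite{GKMP09}.

\begin{theorem}\label{thm:nontight}
If $\mc S$ is not tight, it is PSPACE-hard to distinguish $d(s,t)\le 2^{O(\sqrt n)}$ from $2^{\Omega(n)}\le d(s,t)<\infty$ for CNF($\mc S$) formulas with no constants and $O(n)$ clauses.
\end{theorem}
\begin{proof}
Let $\psi$ be a 3CNF formula with at most $\mu$ variables and at most $\mu$ clauses, no clause repeating a variable. Let $a$ and $b$ satisfy $\psi$, and put $r=\mu^2$.

The counter has $r$ registers. Register $i$ consists of variables $y_{i,1},\ldots,y_{i,6}$ with clauses $\bar y_{i,j+1}\vee y_{i,j}$, and its \emph{value} is its number of ones. For $i\ge2$ we add
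\[
(\bar y_{i,1}\vee y_{i,2}\vee\bar y_{i-1,1}),\quad
(\bar y_{i,3}\vee y_{i,4}\vee y_{i-1,6}),\quad
(\bar y_{i,5}\vee y_{i,6}\vee\bar y_{i-1,1}).
\]
These say that when register $i$ has value 1, 3, or 5, register $i-1$ has value 0, 6, or 0, respectively. Moving register $i$ between 0 and 6 thus forces register $i-1$ to make such a move twice, so it takes at least $2^{i-1}$ flips.

Conversely, suppose that registers $1,\ldots,i$ have value 0 and that register $i+1$, if it exists, has an even value. Then register $i$ can be moved to 6 so that all other registers end as they began. This is clear for $i=1$. For $i\ge2$, move register $i$ to 2, move register $i-1$ to 6 by induction, move register $i$ to 4, undo the move of register $i-1$, and move register $i$ to 6.

Let $\chi$ consist of the counter and the clauses of $\psi$, each extended by the literal $y_{r,6}$. Extend $a$ and $b$ by setting all registers to 0. The two extensions are connected in $\chi$: move register $r$ to 6, change $a$ to $b$, and return the counter to 0. If $a$ and $b$ are connected in $\psi$, the distance in $\chi$ is at most $2^\mu$. Otherwise every path must set $y_{r,6}=1$, and the distance is at least $2^{r-1}$.

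Each clause of $\chi$ has at most four variables, all distinct. Replace it by the corresponding formula $\phi_R$ with fresh auxiliary variables. The result has $n=\Theta(r)$ variables and $O(n)$ clauses. Extend the two assignments to solutions $s$ and $t$. Paths in the new formula project to walks in $\chi$. Conversely, a path of length $d$ in $\chi$ lifts to one of length $O(n(d+1))$, since before each flip every $\phi_R$ can move to a common solution in $O(1)$ steps. This gives the stated gap.

It remains to remove the constants. As $\mc S$ is not tight, it contains relations with $R[x,y;0,1]=x\vee y$ and $R'[x,y;0,1]=\bar x\vee\bar y$. Introduce variables $p,p',q,q'$ with values $0,0,1,1$ in both $s$ and $t$, and the clauses
\[
R[q,p;p,q'],\quad R[q',p;p,q],\quad R'[p,q;p',q],\quad R'[p',q;p,q].
\]
These clauses are satisfied. They are violated by a flip of $q$, $q'$, $p$, and $p'$, respectively, so none of the four variables can be the first to change. We may therefore replace the constants 0 and 1 by $p$ and $q$.\qed
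\end{proof}

This proves part 3 of Theorem~\ref{thm:main}.

\subsection{The hard case of tight formulas}
In this subsection we reduce from 3SAT. The input is a formula $\psi$ on $\nu\ge4$ variables. We may assume that $\nu$ is a power of two and that $\psi$ has $O(\nu^3)$ clauses. We put $\lambda=\log\nu$. Constants hidden in $O(\cdot)$ are absolute.

\subsubsection{Notation}
A \emph{monotone circuit} is an acyclic network of inputs, AND gates and OR gates, with unbounded fan-in and one output node. An AND gate with no predecessors is the constant 1, and an OR gate with none is the constant 0. The size $|C|$ counts nodes and wires. We identify an assignment to inputs with the set of inputs that receive 1. When we plug a copy of a circuit into another circuit, its inputs are identified with the nodes that feed them.

A \emph{certificate} of $C$ is a set of nodes that contains the output, all predecessors of each of its AND gates, and at least one predecessor of each of its OR gates. For an assignment $\alpha$, let $\cost(C;\alpha)$ be the least size of a certificate whose inputs all lie in $\alpha$, or $\infty$ if there is none. This number is finite exactly when $C(\alpha)=1$. We write $\cost(C)$ for the least size of any certificate.

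For $u\in\{0,1\}^k$, let $\hat u\in\{0,1\}^{2k}$ have $\hat u_{j,b}=1$ exactly when $u_j=b$. By De Morgan's laws, any circuit on $u$ can be turned into a monotone circuit on $\hat u$ with a constant-factor increase in size.

\subsubsection{Overview of the reduction}
We first show that distances can express the cost of a circuit. We then need a circuit whose cost is tiny if $\psi$ is satisfiable and close to its size otherwise.

The basic circuit has $2^\ell$ inputs. A disperser assigns a few of these inputs to each string, and the string is \emph{live} if they are all on. The circuit searches for a satisfying assignment of $\psi$ among strings whose halves, quarters, and so on are live. If at most half of the inputs are on, there are fewer than $2^{2\ell}$ live strings of each length. The search is then exact, and it fails when $\psi$ is unsatisfiable.

The difficulty is to search without negations and with short certificates. We give each string a small set of \emph{names}. When a name belongs to just one remaining candidate, a monotone circuit can recover that candidate, test it, and delete the name if the test fails. At least half of the candidates have such a name, so $O(\ell)$ rounds suffice. A certificate only has to follow the names of one successful candidate.

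The basic circuit is much larger than $2^\ell$. We remove this overhead by composing circuits with decreasing values of $\ell$, so that each fits in the size left over by the earlier ones.

\subsubsection{From certificates to paths}
The next lemma is the only step that depends on $\mc S$.

\begin{lemma}\label{lem:paths}
Let $\mc S$ be tight but not navigable, and let $F$ be a monotone circuit of size at most $n-5$ that accepts the all-ones assignment. In time polynomial in $n$ we can construct a CNF($\mc S$) formula with $n$ variables, $O(n)$ clauses and no constants, and satisfying assignments $s,t$ that differ in two variables, such that
\[
\cost(F)\le d(s,t)\le 2+2(1+\log n)\,\cost(F).
\]
\end{lemma}
\begin{proof}
By symmetry, all relations in $\mc S$ are NAND-free and some $R\in\mc S$ has $R[x,y,z;0,1]=\bar x\vee y\vee z$. Replace each OR gate of $F$ with more than two predecessors by a balanced binary tree of OR gates. The new circuit $F'$ has at most $|F|$ nodes, and $\cost(F)\le\cost(F')\le(1+\log n)\cost(F)$.

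Take one variable for each node of $F'$, five variables $e,f,p,p',q$, and unconstrained variables to bring the total to $n$. Write $x\to y\vee z$ for the clause $R[x,y,z;p,q]$. The formula has the following clauses:
\begin{itemize}
\item $v\to a\vee a$ for each AND gate $v$ and each predecessor $a$ of $v$;
\item $v\to a\vee b$ for each OR gate $v$ with predecessors $a,b$, with $p$ in place of any missing predecessor;
\item $e\to f\vee o$ and $f\to e\vee o$, where $o$ is the output of $F'$;
\item $R[p,p',p';p',q]$ and $R[p',p,p;p,q]$.
\end{itemize}
In $s$ only $q$ is 1, and in $t$ only $q,e,f$ are 1. While $(p,p',q)=(0,0,1)$, the last two clauses hold and the others are the implications that they appear to be.

Given a certificate $X$ of $F'$, flip its nodes in topological order, flip $e$ and $f$, and flip the nodes back in reverse order. This is a path of length $2|X|+2$.

Conversely, by Lemma~\ref{lem:canonical} some shortest path is canonical. It never flips $q$, since $q=1$ at both ends. The last two clauses then prevent either $p$ or $p'$ from being the first of the two to change. At some point exactly one of $e,f$ is 1, and so $o=1$. The nodes that are 1 at this point form a certificate of $F'$, and each of them has been flipped.\qed
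\end{proof}

\subsubsection{Live strings and their names}
Fix an integer $\ell$ with $1\le\ell\le\nu/2$. We use two constructions of Guruswami, Umans and Vadhan.

\begin{lemma}[\cite{GUV09}]\label{lem:guv}
There are integers $D,D'=\nu^{O(1)}$ and $2\le M\le (D')^2\,2^{4\ell}$, and maps
\[
E:\{0,1\}^\nu\times[D]\to\{0,1\}^\ell,\qquad
H:\{0,1\}^\nu\times[D']\to\{0,\ldots,M-1\},
\]
computable in time $\nu^{O(1)}$, such that for every $W\subseteq\{0,1\}^\nu$:
\begin{enumerate}
\item if $|W|\ge2^{2\ell}$, then $|E(W\times[D])|>2^{\ell-1}$;
\item if $|W|\le2^{2\ell}$, then $|H(W\times[D'])|\ge\frac34D'|W|$.
\end{enumerate}
\end{lemma}

Here $E$ is the extractor of~\cite[Theorem 1.5]{GUV09} for min-entropy $2\ell$ and error $1/4$, with $\ell$ output bits. On a uniform element of $W$ and a uniform seed, its output is $1/4$-close to uniform, so it takes more than half of all values. The map $H$ is the expander of~\cite[Theorem 1.3]{GUV09} with $\alpha=1$ and $\varepsilon=1/4$. We apply both maps to shorter strings by padding with zeros.

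For $z\subseteq\{0,1\}^\ell$, a string $u$ is \emph{$z$-live} if $E(u,y)\in z$ for all $y\in[D]$. We call $z$ \emph{sparse} if $|z|\le2^{\ell-1}$. By Lemma~\ref{lem:guv}, a sparse $z$ has fewer than $2^{2\ell}$ live strings of any one length.

For $k\le\nu$, the \emph{names} of $u\in\{0,1\}^k$ are the pairs in
\[
N(u)=\{(y,H(u,y)):y\in[D']\}\cup\{(D'+j,u_j):j\in[k]\}.
\]
The first component of a name is its \emph{slot}, and $u$ has exactly one name in each slot. A \emph{possible name} for length $k$ is any element of $[D'+k]\times\{0,\ldots,M-1\}$. Each string has $\nu^{O(1)}$ names, and there are $(\nu2^\ell)^{O(1)}$ possible names.

\begin{lemma}\label{lem:unique}
In any set $W$ of at most $2^{2\ell}$ strings of the same length, at least half of the strings have a name that no other member of $W$ has.
\end{lemma}
\begin{proof}
The map $H$ takes $V\ge\frac34D'|W|$ values on $W\times[D']$. If $U$ of them are taken exactly once, then $D'|W|\ge U+2(V-U)$, so $U\ge D'|W|/2$. Each string accounts for at most $D'$ of these values.\qed
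\end{proof}

\subsubsection{Searching with monotone circuits}
Suppose that a circuit $\Phi$ can tell whether some candidate has all its names in a given set $g$. The following lemma turns it into a circuit that tells whether some candidate passes an arbitrary test $T$. The size grows by a factor exponential in $\ell$, but the cost grows only by a factor polynomial in $\nu$.

\begin{lemma}\label{lem:select}
Let $k\le\nu$. Let $\Phi(g,\xi)$ and $T(x,\xi)$ be monotone circuits, where $g$ has one input for each possible name for length $k$, $x$ has $2k$ inputs, and $\xi$ is a list of further inputs. There is a monotone circuit $\Sel(\Phi,T)$ on $\xi$, of size at most $(\nu2^\ell)^{O(1)}(|\Phi|+|T|)$ and constructible in time polynomial in this bound, such that the following hold for every assignment to $\xi$.
\begin{enumerate}
\item For every $u\in\{0,1\}^k$,
\[
\cost(\Sel(\Phi,T);\xi)\le\nu^{O(1)}\bigl(\cost(\Phi;N(u),\xi)+\cost(T;\hat u,\xi)\bigr).
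\]
\item Let $A\subseteq\{0,1\}^k$ have at most $2^{2\ell}$ elements. Suppose that, for all $g$, we have $\Phi(g,\xi)=1$ exactly when $N(u)\subseteq g$ for some $u\in A$. Then $\Sel(\Phi,T)$ accepts $\xi$ exactly when $T(\hat u,\xi)=1$ for some $u\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a possible name $P$, an index $j\in[k]$ and a bit $b$, obtain $g[P,j,b]$ from $g$ as follows. Replace by 0 every entry in the slot of $P$ other than $P$, and every entry in slot $D'+j$ other than $(D'+j,b)$. Then
\begin{equation}\label{eq:restrict}
N(u)\subseteq g[P,j,b]\iff N(u)\subseteq g,\quad P\in N(u),\quad\text{and } u_j=b .
\end{equation}
Put $r=2\ell+1$. Let every $g^0_P$ be the constant 1, and for $0\le i<r$ define
\[
x^{i,P}_{j,b}=\Phi\bigl(g^i[P,j,b],\xi\bigr),\qquad
g^{i+1}_P=g^i_P\wedge T\bigl(x^{i,P},\xi\bigr).
\]
The output is $\Phi(g^r,\xi)$. For each round and each possible name we use $2k$ copies of $\Phi$ and one copy of $T$. This gives the size bound.

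For part 1, assume that the right-hand side is finite, and fix smallest certificates for $\Phi$ on $(N(u),\xi)$ and for $T$ on $(\hat u,\xi)$. Take the following nodes:
\begin{itemize}
\item the gates $g^i_P$ for $0\le i\le r$ and $P\in N(u)$;
\item the certificate for $T$ in the copy with input $x^{i,P}$, for $i<r$ and $P\in N(u)$;
\item the certificate for $\Phi$ in the copy computing $x^{i,P}_{j,u_j}$, for $i<r$, $P\in N(u)$ and $j\in[k]$, and also in the output copy.
\end{itemize}
The chosen certificates for $T$ use, among the inputs $x$, only the nodes $x^{i,P}_{j,u_j}$. The chosen certificates for $\Phi$ use, among the inputs $g$, only names of $u$. By~\eqref{eq:restrict} none of these has been replaced by 0, so they are gates in our set. The set is therefore a certificate. It involves $\nu^{O(1)}$ gates $g^i_P$ and $\nu^{O(1)}$ copies, which proves the bound.

For part 2, if some $u\in A$ passes the test, then both costs in part 1 are finite and the circuit accepts. Suppose that none does, and let $W_i=\{u\in A:N(u)\subseteq g^i\}$. We have $A=W_0\supseteq W_1\supseteq\cdots$. By~\eqref{eq:restrict}, $x^{i,P}_{j,b}=1$ exactly when some member of $W_i$ has the name $P$ and has $j$th bit $b$. So if $u$ is the only member of $W_i$ with the name $P$, then $x^{i,P}=\hat u$. In that case $g^{i+1}_P=0$ and $u\notin W_{i+1}$. Lemma~\ref{lem:unique} now gives $|W_{i+1}|\le|W_i|/2$. Thus $W_r$ is empty and the output is 0.\qed
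\end{proof}

We obtain the circuit $\Phi$ by applying the same lemma to shorter strings. A \emph{dyadic block} of a string of length $2^h$ is the string itself or, if $h>0$, a dyadic block of one of its two halves. Let $A_h(z)$ be the set of strings of length $2^h$ all of whose dyadic blocks are $z$-live.

\begin{lemma}\label{lem:double}
For $0\le h\le\lambda$ there is a monotone circuit $\Phi_h(g,z)$ of size at most $(\nu2^\ell)^{O(h+1)}$, constructible in time polynomial in this bound, such that:
\begin{enumerate}
\item for every $z$ and every $u\in A_h(z)$, $\cost(\Phi_h;N(u),z)\le\nu^{O(h+1)}$;
\item if $z$ is sparse, then $\Phi_h(g,z)=1$ exactly when $N(u)\subseteq g$ for some $u\in A_h(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For strings of length $2^h$, define a monotone circuit $Q_h(x,g,z)$ by
\[
\bigwedge_{y\in[D]}\ \bigvee_{a}\bigl(\langle E(u,y)=a\rangle\wedge z_a\bigr)\ \wedge\
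\bigwedge_{y\in[D'+2^h]}\ \bigvee_{a}\bigl(\langle (y,a)\in N(u)\rangle\wedge g_{(y,a)}\bigr).
\]
Each angle bracket stands for a monotone circuit on $x$, of size $\nu^{O(1)}$, that evaluates the enclosed condition when $x=\hat u$. So $Q_h(\hat u,g,z)=1$ exactly when $u$ is $z$-live and $N(u)\subseteq g$. The size of $Q_h$ is $(\nu2^\ell)^{O(1)}$. When it accepts $(\hat u,g,z)$, its cost is $\nu^{O(1)}$, because a certificate needs only one value of $a$ for each $y$.

Let $\Phi_0(g,z)=Q_0(\hat0,g,z)\vee Q_0(\hat1,g,z)$, which has both properties. For the inductive step, split the inputs $x$ of $Q_{h+1}$ into halves $x',x''$, and put
\[
\Phi_{h+1}=\Sel\bigl(\Phi_h,\ \Sel(\Phi_h,Q_{h+1})\bigr).
\]
The inner application of Lemma~\ref{lem:select} searches over $x''$, with further inputs $(x',g,z)$. The outer one searches over $x'$, with further inputs $(g,z)$. Here $g$ refers to names for length $2^{h+1}$. Of the further inputs, the copies of $\Phi_h$ read only $z$.

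Each step multiplies the bound on the size by $(\nu2^\ell)^{O(1)}$. If $u'u''\in A_{h+1}(z)$, then $u',u''\in A_h(z)$ and $u'u''$ is $z$-live. Apply part 1 of Lemma~\ref{lem:select} with $u''$ to the inner circuit and with $u'$ to the outer one. This shows that each step multiplies the bound on the cost by $\nu^{O(1)}$.

If $z$ is sparse, then $|A_h(z)|<2^{2\ell}$. Applying part 2 of Lemma~\ref{lem:select} twice, we find that $\Phi_{h+1}(g,z)=1$ exactly when there are $u',u''\in A_h(z)$ such that $u'u''$ is $z$-live and $N(u'u'')\subseteq g$. This is the second property.\qed
\end{proof}

\begin{lemma}\label{lem:basic}
There is an absolute integer constant $c_1\ge2$ such that, for $1\le\ell\le\nu/2$, there is a monotone circuit $C_\ell$ with $2^\ell$ inputs and the following properties. Its size is at most $(\nu2^\ell)^{c_1\lambda}$, it is constructible from $\psi$ in time polynomial in this bound, and it accepts the all-ones assignment. Moreover:
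\begin{enumerate}
\item if $\psi$ is satisfiable, then $C_\ell$ has a certificate with at most $\nu^{c_1\lambda}$ nodes, of which at most $\nu^{c_1}$ are inputs;
\item otherwise every certificate of $C_\ell$ contains more than $2^{\ell-1}$ inputs.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a monotone circuit of size $\nu^{O(1)}$ with $T(\hat u)=\psi(u)$. Let $C_\ell(z)$ be the OR of $\Sel(\Phi_\lambda,T)$ and $\bigwedge_a z_a$. The size bound follows from Lemmas~\ref{lem:select} and~\ref{lem:double}.

If $w$ satisfies $\psi$, let $z$ consist of the values $E(v,y)$ for all dyadic blocks $v$ of $w$ and all $y\in[D]$. Then $|z|\le2\nu D$ and $w\in A_\lambda(z)$. The first parts of the two lemmas give $\cost(C_\ell;z)\le\nu^{O(\lambda)}$. If $\psi$ is unsatisfiable, their second parts show that $C_\ell$ rejects every sparse $z$.\qed
\end{proof}

\subsubsection{Composing the circuits}
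In a composition, the sizes of the circuits at different levels are added, after each is multiplied by the numbers of \emph{inputs} at the earlier levels. We use this to make the size nearly equal to the lower bound on the cost.

\begin{lemma}\label{lem:compose}
For every integer $m$ with $c_1\lambda\le m\le\nu$, we can construct in time $2^{O(m+\lambda^2)}$ a monotone circuit $F$ of size at most $2^{m+O(\lambda^2)}$ that accepts the all-ones assignment and has the following properties.
\begin{enumerate}
\item If $\psi$ is satisfiable, then $\cost(F)\le2^{O(\lambda^3)}$.
\item Otherwise every certificate of $F$ contains at least $2^{m-O(\lambda^2)}$ inputs.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=c_1\lambda$ and $m_1=m$. As long as $m_i\ge B$, set
\[
\ell_i=\lfloor m_i/B\rfloor,\qquad m_{i+1}=m_i-\ell_i .
\]
Let $K$ be the number of values $\ell_i$ defined. Each satisfies $1\le\ell_i\le\nu/2$. Since $\ell_i\ge m_i/(2B)$, we have $K\le1+2B\ln m=O(\lambda^2)$. Also $\ell_1+\cdots+\ell_K=m-m_{K+1}>m-B$.

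Level 1 of $F$ is one copy of $C_{\ell_1}$. For $i<K$, each input of each copy at level $i$ is identified with the output of a new copy of $C_{\ell_{i+1}}$. These new copies form level $i+1$. The inputs of $F$ are those of level $K$, and $F$ accepts the all-ones assignment because every copy does.

Level $i$ has $2^{\ell_1+\cdots+\ell_{i-1}}=2^{m-m_i}$ copies, each of size at most $\nu^B2^{B\ell_i}\le\nu^B2^{m_i}$. Hence
\[
|F|\le K\nu^B2^m=2^{m+O(\lambda^2)}.
\]

Suppose that $\psi$ is satisfiable. Take the certificate of Lemma~\ref{lem:basic} at level 1, and recursively in each copy whose output has been taken. At most $\nu^{c_1(i-1)}$ copies are used at level $i$, so
\[
\cost(F)\le K\nu^{c_1(K-1)}\nu^{B}=2^{O(\lambda^3)}.
\]

Suppose that $\psi$ is unsatisfiable. A certificate of $F$ that contains the output of a copy restricts to a certificate of that copy. At level $i$ it therefore contains more than $2^{\ell_i-1}$ inputs of the copy. Distinct copies have disjoint sets of inputs, so the number of inputs of $F$ in the certificate is at least
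\[
\prod_{i=1}^K2^{\ell_i-1}\ge2^{m-B-K}=2^{m-O(\lambda^2)},
\]
as claimed.\qed
\end{proof}

We can now state the reduction. Its gap depends only on $\nu$ and the number $n$ of variables, and $n$ may be taken as large as $2^\nu$.

\begin{theorem}\label{thm:gap}
There is an absolute constant $c_0$ with the following property. Let $\mc S$ be tight but not navigable, put $\Delta=2^{c_0\lambda^3}$, and let $n$ be a power of two with $\Delta\le n\le2^\nu$. From $\psi$ we can construct in time polynomial in $n$ a CNF($\mc S$) formula with $n$ variables, $O(n)$ clauses and no constants, and two connected satisfying assignments $s,t$ that differ in two variables, such that
\[
d(s,t)\le\Delta\ \text{ if $\psi$ is satisfiable},\qquad
d(s,t)>n/\Delta\ \text{ otherwise.}
\]
\end{theorem}
\begin{proof}
Choose an absolute integer constant $c_2$ such that the circuit of Lemma~\ref{lem:compose} always has size at most $2^{m+c_2\lambda^2}-5$. Let $m=\log n-c_2\lambda^2$. If $c_0\ge c_1+c_2$, then $c_1\lambda\le m\le\nu$. Apply Lemma~\ref{lem:paths} to the resulting circuit. In the satisfiable case $d(s,t)\le2^{O(\lambda^3)}$, as $\log n\le\nu$. In the unsatisfiable case $d(s,t)\ge n/2^{O(\lambda^2)}$. A sufficiently large $c_0$ gives both bounds.\qed
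\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Only the lower bounds in part 2 remain. On the instances of Theorem~\ref{thm:gap}, an approximation with ratio at most $n/\Delta^2$ outputs at most $n/\Delta$ if $\psi$ is satisfiable, and more than $n/\Delta$ otherwise. If it runs in polynomial time, it decides $\psi$ in time $n^{O(1)}$. Both choices of $n$ below lie in the allowed range once $\nu$ is large enough.

For 2(a), take $\log n=\lceil\sqrt\nu\rceil$. Then $\lambda\le2\log\log n$, so $\Delta^2\le2^{16c_0(\log\log n)^3}$. With $c=16c_0$, the assumed approximation solves 3SAT in time $2^{O(\sqrt\nu)}$.

For 2(b), take $\log n=\lambda^\kappa$, where $\kappa$ is a fixed integer larger than both $3$ and $3/\gamma$. Then $\Delta^2=2^{2c_0(\log n)^{3/\kappa}}\le2^{(\log n)^\gamma}$ for large $\nu$. The assumed approximation solves 3SAT in time $2^{O(\log^\kappa\nu)}$.\qed
\end{proof}

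\section{Final remarks}
The three classes of Mouawad et al.\ remain the right ones for approximation: no set of relations makes the distance hard to compute but approximable within, say, $n^{0.99}$, unless NP has quasi-polynomial algorithms. The lower bounds in part 2 of Theorem~\ref{thm:main} use assumptions stronger than $\mathrm{P}\neq\mathrm{NP}$, and there is a reason for this. For $\gamma<1$, Theorem~\ref{thm:alg} achieves both ratios in time $2^{n^{o(1)}}$ times a polynomial. An NP-hardness proof for either ratio would therefore refute ETH.

Lemma~\ref{lem:compose} bounds the number of inputs in a certificate, not only the number of nodes. The same choices of parameters thus give the bounds of part 2 for the minimum weight of a satisfying assignment of a monotone circuit, with $n$ the size of the circuit.

We have not determined the threshold exactly. For tight sets that are not navigable, the factor by which a polynomial-time algorithm can improve on the ratio $n$ lies between $\Omega(\log n)$ and $2^{O((\log\log n)^3)}$, assuming ETH. The exponent 3 arises from $O(\lambda^2)$ levels of composition, each of which multiplies the cost by $\nu^{O(1)}$. We leave open whether the true factor is polylogarithmic.

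\end{document}
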